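\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[2][]{\left\| #2 \right\|_{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Time regularity of contact forces]{Optimal time regularity of contact forces in inertial (self-)collisions of viscoelastic solids}
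\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-interpenetration of matter, contact forces, non-simple materials, Riesz products}

\begin{abstract}
\v{C}e\v{s}\'ik, Gravina and Kampschulte constructed weak solutions for non-linear viscoelastic solids with inertia and (self-)contact. They showed that the contact force is a measure without concentrations in time and conjectured that it is square integrable in time. We prove that the impulse of the contact force is H\"older continuous with exponent $p/(5p-2)$, where $W^{2,p}$ is the energy space, and that this modulus is optimal for every admissible material. We disprove the conjecture: it fails whenever a body hits a wall with a flat face. Finally, we give a frame-indifferent example whose unique solution has a contact force carried by a Lebesgue null set of times.
\end{abstract}

\maketitle

\section{Introduction}

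Rigid bodies exchange momentum in an instant when they collide. Deformable bodies do not, since at first only a thin layer of material notices the collision. How abrupt the exchange can still be is a question about the time regularity of the contact force, and it is the subject of this paper.

We consider solids with reference configuration $Q\subset\RR^n$ and density $\rho$, confined to a container $\Omega\subset\RR^n$. Their deformation $\eta$ evolves according to
\begin{equation}\label{eq:strong}
\rho\,\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=f+\sigma .
\end{equation}
Here $E$ is an elastic energy that controls $\nabla^2\eta$ in $L^p$ for some $p>n$, $R$ is a dissipation potential, and $f$ is a given force. The contact force $\sigma$ is the multiplier of the constraint that matter neither penetrates itself nor leaves $\Omega$.

The static version of this problem was treated by Palmer and Healey \cite{PH}, and the quasistatic one by Kr\"omer and Roub\'i\v{c}ek \cite{KR}. Using the two-scale method of \cite{BKS}, \v{C}e\v{s}\'ik, Gravina and Kampschulte proved that \eqref{eq:strong} has global weak solutions, first for $C^{1,\alpha}$ boundaries \cite{CGK1} and then for Lipschitz boundaries \cite{CGK2}. A recent inviscid result \cite{KSV} yields the equation of motion up to the first contact. In \cite{CGK1,CGK2} the force $\sigma$ is a measure on $[0,T]\times\partial Q$ without concentrations in time, and no rate is given. In the quasistatic regime one has $\sigma\in L^2_{w^*}((0,T);M(\partial Q;\RR^n))$ by \cite[Corollary 5.2]{CGK1}. It is conjectured in \cite[Remark 5.3]{CGK1} that this remains true with inertia.

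We disprove the conjecture and identify what holds in its place. Throughout,
\begin{equation}\label{eq:gamma}
\gamma\coloneqq\frac{p}{5p-2}\in\Big(\frac15,\frac14\Big).
\end{equation}

\begin{thm*}[Theorems \ref{thm:main}--\ref{thm:singular}, abridged]
Under the assumptions of \cite{CGK2}, equation \eqref{eq:strong} has a weak solution that obeys the energy inequality, and every such solution satisfies
\[
|\sigma|([s,t]\times\partial Q)\le C|t-s|^{\gamma}.
\]
For no admissible pair $(E,R)$ does a better modulus of continuity hold. When an unstressed body hits a wall with a flat face, $\sigma$ is not square integrable in time. There are an admissible pair and data for which $\sigma$ is not even absolutely continuous in time.
\end{thm*}

The exponent has a simple origin. A boundary layer of thickness $\e$ and unit kinetic energy carries the momentum $\e^{1/2}$. If it is stopped by a wall, it stores unit elastic energy after the time $\e^{5/2-1/p}$. Eliminating $\e$ gives \eqref{eq:gamma}. The upper bound is obtained by testing the equation in such a layer. The idea of using an almost normal field with thin support is taken from Step 4 in the proof of \cite[Theorem 2.5]{CGK1}; our contribution there is its quantitative form. The main new ingredients are the lower bounds, which play the energy inequality against the non-penetration constraint, and the singular example.

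Related questions have been studied for linear Kelvin--Voigt materials. Petrov and Schatzman \cite{PS} reduced the impact of a rod to a complementarity problem of order $3/2$ and showed that its measure-valued contact force does no work. That order, like the classical Stokes boundary layer, suggests a force of size $t^{-1/2}$ just after an impact. Theorem \ref{thm:flat} confirms this, in integrated form, for large deformations in any dimension. Stewart \cite{Stewart} showed that complementarity problems of this type can have several solutions. We therefore prove each negative result for \emph{all} solutions that obey the energy inequality. For the singular example we combine Riesz products \cite{Zygmund}, a rapidly oscillating stress-strain law reminiscent of the wiggly energies of \cite{ACJ}, and the relative energy method of Dafermos \cite{Dafermos}.

\subsection{Structure of the paper}
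Section \ref{sec:model} contains the assumptions and the precise statements. Section \ref{sec:layers} provides the a priori bounds and the boundary layer estimates. In Section \ref{sec:proof} we prove the main theorem and its optimality, and in Section \ref{sec:singular} we construct the singular contact force. Section \ref{sec:physics} treats the flat impact.

\subsection{Notation}
Points are written as $x=(x_1,x')\in\RR\times\RR^{n-1}$, and $B'_r$ is the ball of radius $r$ about the origin of $\RR^{n-1}$. The bracket $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(Q)$, and $A\langle\varphi\rangle$ is the value of a functional $A$ at $\varphi$. We abbreviate $W^{k,q}(Q;\RR^n)$ to $W^{k,q}$, and a subscript $\Gamma$ indicates functions that vanish on $\Gamma$. We write $[X]_0^t\coloneqq X(t)-X(0)$. For a measure $\sigma$ on $[0,T]\times\partial Q$ we call
\[
I_\sigma(s,t)\coloneqq|\sigma|([s,t]\times\partial Q)
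\]
its \emph{impulse}. If $\sigma\in L^q_{w^*}((0,T);M(\partial Q;\RR^n))$, then
\begin{equation}\label{eq:Lq}
I_\sigma(s,t)\le (t-s)^{1-1/q}\Big(\int_s^t\norm[M]{\sigma(r)}^q\,dr\Big)^{1/q}.
\end{equation}

\section{Modelling of viscoelastic materials and statement of the main results}\label{sec:model}

\subsection{Viscoelastic solids}
We work in the setting of \cite{CGK1,CGK2}, with $p>n\ge2$ and a constant density $\rho>0$. Let $Q\subset\RR^n$ be a bounded Lipschitz open set with finitely many components, and let $\Omega\subset\RR^n$ be a Lipschitz domain. Given an initial deformation $\eta_0$ and a closed, possibly empty set $\Gamma\subset\partial Q$, the admissible deformations are
\[
\E\coloneqq\Big\{\eta\in W^{2,p}:\ \eta(Q)\subset\Omega,\ \eta|_\Gamma=\eta_0,\ \det\nabla\eta>0,\ \mathcal L^n(\eta(Q))=\int_Q\det\nabla\eta\,dx\Big\}.
\]
We assume that $\eta_0\in\E$, that $E(\eta_0)<\infty$, that $\eta_0|_\Gamma$ is injective, and that $\eta_0(\Gamma)\cap\partial\Omega=\emptyset$.

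The assumptions on $E\colon W^{2,p}\to(-\infty,\infty]$ are the following.
\begin{enumerate}[label=(E.\arabic*),ref=E.\arabic*]
\item\label{E1} $E$ is bounded below, and finite whenever $\inf_Q\det\nabla\eta>0$.
\item\label{E2} On each sublevel set of $E$, $\det\nabla\eta$ has a positive lower bound.
\item\label{E3} On each sublevel set of $E$, $\norm[L^p]{\nabla^2\eta}$ is bounded.
\item\label{E4} $E$ is weakly lower semicontinuous and strongly continuous.
\item\label{E5} Where it is finite, $E$ has a derivative $DE(\eta)\in(W^{2,p})^*$, which is bounded on sublevel sets. If $\eta_k\to\eta$ in $W^{2,p}$ locally in $\overline Q\setminus\Gamma$, then $DE(\eta_k)\langle\varphi\rangle\to DE(\eta)\langle\varphi\rangle$ for all $\varphi\in W^{2,p}_\Gamma$.
\item\label{E6} If $\eta_k\rightharpoonup\eta$ in $W^{2,p}$, then $\liminf_k(DE(\eta_k)-DE(\eta))\langle(\eta_k-\eta)\psi\rangle\ge0$ for all smooth $\psi\colon\overline Q\to[0,1]$ that vanish on $\Gamma$. If these expressions tend to zero for all such $\psi$, then $\eta_k\to\eta$ in $W^{2,p}$ locally in $\overline Q\setminus\Gamma$.
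\end{enumerate}
Those on $R\colon W^{2,p}\times W^{1,2}\to[0,\infty)$ are the following.
\begin{enumerate}[label=(R.\arabic*),ref=R.\arabic*]
\item\label{R1} $R(\eta,\cdot)$ is weakly lower semicontinuous.
\item\label{R2} $R(\eta,\cdot)$ is convex and $2$-homogeneous.
\item\label{R3} For each $\e_0>0$ there is $K_R>0$ with $K_R\norm[W^{1,2}]{b}^2\le\norm[L^2]{b}^2+R(\eta,b)$ for all $b$ and all $\eta\in\E$ with $\det\nabla\eta\ge\e_0$.
\item\label{R4} $R(\eta,\cdot)$ has a derivative $D_2R(\eta,b)\in(W^{1,2})^*$. The map $(\eta,b)\mapsto D_2R(\eta,b)$ is bounded on bounded sets and sequentially weakly continuous.
\end{enumerate}
The model pair of \cite[Section 6.1]{CGK1} is
\begin{align}
E(\eta)&=\int_Q\mathcal C(\nabla\eta^T\nabla\eta-I):(\nabla\eta^T\nabla\eta-I)+\frac{c_1}{(\det\nabla\eta)^a}+c_2|\nabla^2\eta|^p\,dx,\label{eq:modelE}\\
R(\eta,b)&=\int_Q|\nabla b^T\nabla\eta+\nabla\eta^T\nabla b|^2\,dx,\label{eq:modelR}
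\end{align}
with $\mathcal C$ positive definite, $c_1,c_2>0$ and $a>pn/(p-n)$.\footnote{We use \eqref{R3} only with a constant that is uniform on sublevel sets of $E$. This is the form in which it follows for \eqref{eq:modelR} from the Korn inequality of Pompe \cite{Pompe}. All our arguments for \eqref{eq:modelR} also apply to $R(\eta,b)=\int_Q|\nabla b|^2\,dx$, for which \eqref{R3} is trivial.}

\subsection{Statement of the main results}
Let $N_Q(x)$ be the outer Clarke normal cone of $Q$ at $x\in\partial Q$. For a $C^1$ boundary it is the ray spanned by the outer normal. A \emph{contact force} for $\eta$ is a measure $\sigma\in M([0,T]\times\partial Q;\RR^n)$ with three properties:
\begin{itemize}
\item[$(i)$] it is supported in the set of those $(t,x)$ for which $\eta(t,x)\in\partial\Omega$, or $\eta(t,x)=\eta(t,y)$ for some $y\ne x$;
\item[$(ii)$] $d\sigma=g\,d|\sigma|$ with $-g(t,x)\in\cof\nabla\eta(t,x)\,N_Q(x)$ for $|\sigma|$-a.e.\ $(t,x)$;
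\item[$(iii)$] (action-reaction) its push-forward under $Y(t,x)\coloneqq(t,\eta(t,x))$ vanishes on $[0,T]\times\Omega$.
\end{itemize}

\begin{definition}\label{def:sol}
Let $\eta^*\in L^2$ and $f\in L^2((0,T);L^2)$. An \emph{energy solution} consists of a map $\eta\in L^\infty((0,T);\E)\cap W^{1,2}((0,T);W^{1,2})$ with $\eta(0)=\eta_0$ and a contact force $\sigma$ for $\eta$ such that
\begin{multline}\label{eq:weak}
\int_0^T[DE(\eta)+D_2R(\eta,\partial_t\eta)]\langle\varphi\rangle-\rho\langle\partial_t\eta,\partial_t\varphi\rangle\,dt-\rho\langle\eta^*,\varphi(0)\rangle\\
=\int_{[0,T]\times\partial Q}\varphi\cdot d\sigma+\int_0^T\langle f,\varphi\rangle\,dt
\end{multline}
for all $\varphi\in C([0,T];W^{2,p}_\Gamma)\cap C^1_c([0,T);L^2)$, and such that for a.e.\ $t$
\begin{equation}\label{eq:EI}
E(\eta(t))+\frac\rho2\norm[L^2]{\partial_t\eta(t)}^2+\int_0^t2R(\eta,\partial_t\eta)\,ds\le E(\eta_0)+\frac\rho2\norm[L^2]{\eta^*}^2+\int_0^t\langle f,\partial_t\eta\rangle\,ds .
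\end{equation}
Since \eqref{eq:weak} does not see the final time, we normalize $|\sigma|(\{T\}\times\partial Q)=0$.
\end{definition}

By \cite[Theorem 2.2]{CGK2}, or \cite[Theorem 2.5]{CGK1} for $C^{1,\alpha}$ boundaries, an energy solution exists for all $T$, $\eta_0$, $\eta^*$ and $f$ as above. This is the only result that we take from these papers. The solutions constructed there also satisfy a variational inequality, which we do not need.

\begin{thm}\label{thm:main}
Assume \eqref{E1}--\eqref{E6} and \eqref{R1}--\eqref{R4}, and let $T$, $\eta_0$, $\eta^*$, $f$ be as above. Then an energy solution exists, and every energy solution satisfies
\begin{equation}\label{eq:holder}
I_\sigma(s,t)\le C(t-s)^\gamma\qquad\text{for all }0\le s\le t\le T .
\end{equation}
The constant does not depend on the solution, and it depends on $\eta^*$ and $f$ only through bounds for their norms. Moreover, $\partial_t\eta$ has a representative in $C_w([0,T];L^2)\cap C^{0,\gamma}([0,T];(W^{2,p}_\Gamma)^*)$ with $\partial_t\eta(0)=\eta^*$, for which \eqref{eq:EI} holds at every time.
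\end{thm}

The modulus in \eqref{eq:holder} cannot be improved, whatever the material. For the next two theorems let $\Omega=\{y_1>0\}$ and $\Gamma=\emptyset$, and put
\[
d\coloneqq\min_{\overline Q}\eta_0\cdot e_1,\qquad\Sigma\coloneqq\{x\in\partial Q:\eta_0(x)\cdot e_1=d\}.
\]

\begin{thm}\label{thm:sharp}
Let $(E,R)$ and $f$ be as in Theorem \ref{thm:main}, and assume that $d=0$ and $\HH^{n-1}(\Sigma)>0$. Let $\omega\colon(0,T]\to(0,\infty)$ satisfy $\omega(\delta)=o(\delta^\gamma)$ as $\delta\to0$. Then for all $\eta^*$ in a dense $G_\delta$ subset of $L^2$, every energy solution satisfies
\[
\limsup_{\delta\to0}\frac{I_\sigma(0,\delta)}{\omega(\delta)}=\infty .
\]
In particular, for generic $\eta^*$ no energy solution has $\sigma\in L^q_{w^*}((0,T);M(\partial Q;\RR^n))$ with $q>\frac{5p-2}{4p-2}$.
\end{thm}

The last threshold is smaller than $4/3$, so this already contradicts the conjecture. However, rough velocities are not needed for that.

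\begin{thm}\label{thm:flat}
Let $(E,R)$ be as in Theorem \ref{thm:main}, with $E(\eta+c)=E(\eta)$ and $R(\eta,b+c)=R(\eta,b)$ for all constants $c\in\RR^n$. Assume that $\eta_0$ minimizes $E$ and that $\HH^{n-1}(\Sigma)>0$. Let $f=0$ and $\eta^*=-Ue_1$, where $U>0$ and $t_0\coloneqq d/U<T$. Then there is $c>0$ such that every energy solution satisfies
\begin{equation}\label{eq:flat}
I_\sigma(t_0,t_0+\delta)\ge c\,\delta^{1/2}\qquad\text{for }0<\delta\le T-t_0 .
\end{equation}
In particular $\sigma\notin L^2_{w^*}((0,T);M(\partial Q;\RR^n))$. For the energy \eqref{eq:modelE} one also has $I_\sigma(t_0,t_0+\delta)\le C\delta^{1/2}$.
\end{thm}

One might still hope for some smaller power of integrability. Under the present assumptions there is none.

\begin{thm}\label{thm:singular}
Let $T=1$ and $\Gamma=\emptyset$, and let $R$ be given by \eqref{eq:modelR}. There are smooth domains $Q$ and $\Omega$, data $\eta_0,\eta^*\in C^\infty(\overline Q;\RR^n)$ and $f\in C([0,1]\times\overline Q;\RR^n)$, and a frame-indifferent energy
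\begin{equation}\label{eq:fibreE}
E(\eta)=\int_QW(\nabla\eta)+\Phi(x,|\partial_1\eta|)+(1+|\nabla^2\eta|^2)^{p/2}\,dx
\end{equation}
satisfying \eqref{E1}--\eqref{E6}, with the following properties. There is exactly one energy solution. It satisfies \eqref{eq:EI} with equality. The measure $A\mapsto|\sigma|(A\times\partial Q)$ on $[0,1]$ has mass one and is singular with respect to the Lebesgue measure.
\end{thm}

The term $\Phi$ may be read as a reinforcement by fibres. It is smooth in $Q\times\RR$, and $\sup_s|\partial_s\Phi(\cdot,s)|$ lies in $L^q(Q)$ for all $q<\infty$.

\subsection{Outlook}
These results determine the modulus of continuity of the impulse and exclude $L^q$ bounds for all $q\ge1$ under the assumptions of \cite{CGK1,CGK2}. We do not answer the following questions.
\begin{itemize}
\item \textbf{Homogeneous materials:} The function $\Phi$ depends on $x$ and is irregular at the contact surface. We do not know whether $\sigma$ is always absolutely continuous in time for the particular pair \eqref{eq:modelE}--\eqref{eq:modelR}.
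\item \textbf{Smoothing:} Theorem \ref{thm:sharp} concerns the initial time. For specific materials an exponent larger than $\gamma$ might hold at positive times. By Theorem \ref{thm:flat} it cannot exceed $1/2$.
\end{itemize}

\section{Contact forces and boundary layers}\label{sec:layers}

In this section $(\eta,\sigma)$ is an energy solution, $v\coloneqq\partial_t\eta$, and constants have the dependence described in Theorem \ref{thm:main}.

\subsection{A priori bounds and the balance of momentum}
By \eqref{eq:EI}, \eqref{E1} and Young's inequality, $E(\eta)$ and $\norm[L^2]{v}$ are essentially bounded and $\int_0^TR(\eta,v)\,dt\le C$. Thus $\eta$ is Lipschitz in time with values in $L^2$ and, by \eqref{E3}, bounded in $W^{2,p}$. It is therefore weakly continuous in $W^{2,p}$, and by \eqref{E4} the bound on $E(\eta(t))$ holds for all $t$. Using also \eqref{E2}, \eqref{E5} and \eqref{R3}, we obtain
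\begin{equation}\label{eq:apriori}
\sup_t\big(\norm[W^{2,p}]{\eta(t)}+\norm[(W^{2,p})^*]{DE(\eta(t))}\big)+\norm[L^\infty(L^2)]{v}+\norm[L^2(W^{1,2})]{v}\le M,\qquad\det\nabla\eta\ge\frac1M .
\end{equation}
Since $W^{2,p}$ embeds compactly into $C^1(\overline Q)$, Ehrling's lemma shows that $t\mapsto\eta(t)\in C^1(\overline Q)$ has a modulus of continuity that depends only on $M$. In particular $\eta(t,\overline Q)\subset\overline\Omega$ for all $t$.

By \eqref{R2} and \eqref{R4} we have $\norm[(W^{1,2})^*]{D_2R(\eta(t),b)}\le C\norm[W^{1,2}]{b}$. Hence $G\coloneqq DE(\eta)+D_2R(\eta,v)-f$ satisfies
\begin{equation}\label{eq:G}
\Big|\int_s^tG\langle\varphi\rangle\,dr\Big|\le C(t-s)\norm[W^{2,p}]{\varphi}+C(t-s)^{1/2}\norm[W^{1,2}]{\varphi}\qquad\text{for }\varphi\in W^{2,p}.
\end{equation}

\begin{lem}\label{lem:momentum}
Let $\mathcal T\subset(0,T)$ be the set of Lebesgue points of $v\colon(0,T)\to L^2$, and set $v(0)\coloneqq\eta^*$. For $t\in\mathcal T$ and $\varphi\in C^1([0,T];W^{2,p}_\Gamma)$ we have
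\begin{equation}\label{eq:momentum}
\big[\rho\langle v,\varphi\rangle\big]_0^t+\int_0^tG\langle\varphi\rangle-\rho\langle v,\partial_t\varphi\rangle\,ds=\int_{[0,t]\times\partial Q}\varphi\cdot d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Test \eqref{eq:weak} with $\chi_h\varphi$, where $\chi_h\in C^1([0,T];[0,1])$ equals $1$ on $[0,t]$, vanishes on $[t+h,T]$, and satisfies $|\chi_h'|\le2/h$. As $h\to0$, the term containing $\chi_h'$ tends to $\rho\langle v(t),\varphi(t)\rangle$. The other terms converge by dominated convergence.
\end{proof}

\subsection{Test functions in a boundary layer}
Test functions vanish on $\Gamma$, so the force near $\Gamma$ has to be read off from its reaction. The following lemma makes an observation of \cite[Remark 2.3]{CGK1} precise.

\begin{lem}\label{lem:dirichlet}
There is a compact neighbourhood $K$ of $\Gamma$ in $\partial Q$, independent of the solution, such that for every interval $J\subset[0,T]$
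\[
|\sigma|(J\times K)\le|\sigma|(J\times(\partial Q\setminus K)).
\]
\end{lem}

\begin{proof}
If $\Gamma=\emptyset$, take $K=\emptyset$. Otherwise extend $\eta(t)$ to $\RR^n$ with bounded $C^{1,1-n/p}$ norm, and let $L$ be a common Lipschitz constant. By \eqref{eq:apriori} and Taylor's formula there is $r_0>0$ such that $\eta(t,x)\ne\eta(t,y)$ for $x,y\in\overline Q$ with $0<|x-y|<r_0$. By compactness there is $d_0>0$ such that $\dist(\eta_0(\Gamma),\partial\Omega)\ge d_0$, and such that $|\eta_0(x)-\eta_0(y)|\ge d_0$ for $x,y\in\Gamma$ with $|x-y|\ge r_0/2$. Let
\[
K\coloneqq\{x\in\partial Q:\dist(x,\Gamma)\le r\},\qquad r\coloneqq\min\{r_0/4,\,d_0/(4L)\}.
\]
Comparing with nearest points of $\Gamma$, where $\eta(t)=\eta_0$, we see that $\eta(t)$ is injective on $K$ and maps $K$ into $\Omega$.

Thus $Y$ is a homeomorphism of $[0,T]\times K$ onto a compact subset of $[0,T]\times\Omega$. For a Borel set $A\subset J\times K$ we have $Y^{-1}(Y(A))=A\cup A'$ with $A'\subset J\times(\partial Q\setminus K)$, and the action-reaction principle gives $\sigma(A)=-\sigma(A')$. Disjoint sets $A$ give disjoint sets $A'$. Taking the supremum over partitions of $J\times K$ proves the claim.
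\end{proof}

For $0<\e\le1$ let $\theta_\e$ be the mollification at scale $\e$ of the indicator function of $\{\dist(\cdot,\partial Q)<2\e\}$. Then $\theta_\e=1$ on $\partial Q$ and $|\nabla^j\theta_\e|\le C\e^{-j}$ for $j\le2$. Since $\partial Q$ is Lipschitz, the support of $\theta_\e$ has measure at most $C\e$. Therefore $\varphi=\theta_\e$ satisfies
\begin{equation}\label{eq:layer}
\norm[L^2]{\varphi}\le C\e^{1/2},\qquad\norm[W^{1,1}]{\varphi}\le C,\qquad\norm[W^{1,2}]{\varphi}\le C\e^{-1/2},\qquad\norm[W^{2,p}]{\varphi}\le C\e^{1/p-2}.
\end{equation}

\begin{prop}\label{prop:test}
There is $\delta_0\in(0,1]$ such that for every interval $J\subset[0,T]$ of length at most $\delta_0$ and every $\e\in(0,1]$ there is $\varphi\in W^{2,p}_\Gamma$ that satisfies \eqref{eq:layer} and
\[
|\sigma|(J\times\partial Q)\le\int_{J\times\partial Q}\varphi\cdot d\sigma .
\]
\end{prop}

\begin{proof}
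Cover $\partial Q$ by finitely many open sets in which $Q$ is a Lipschitz epigraph, and glue the directions of these epigraphs with a partition of unity. This gives a smooth field $\xi$ with $-N\cdot\xi(x)\ge c|N|$ for all $x\in\partial Q$ and $N\in N_Q(x)$. If $g=-(\cof\nabla\eta)N$ has length one, then \eqref{eq:apriori} gives
\[
g\cdot\nabla\eta\,\xi=-(\det\nabla\eta)\,N\cdot\xi\ge3c_0
\]
for some $c_0>0$. Choose $\delta_0$ so that $|(\nabla\eta(t)-\nabla\eta(s))\xi|\le c_0/2$ for $|t-s|\le\delta_0$, and fix $s\in J$. The field $\nabla\eta(s)\xi$ is bounded in $C^{0,1-n/p}(\overline Q)$. Extending it and mollifying at a fixed scale, we find $\nu$ with $\norm[C^2]{\nu}\le C$ and $|\nu-\nabla\eta(s)\xi|\le c_0/2$. Hence $g\cdot\nu\ge2c_0$ holds $|\sigma|$-a.e.\ on $J\times\partial Q$.

Let $\zeta\colon\RR^n\to[0,1]$ be a fixed smooth function that vanishes on $\Gamma$ and equals $1$ on $\partial Q\setminus K$. Then $\varphi\coloneqq c_0^{-1}\theta_\e\zeta\nu$ satisfies \eqref{eq:layer}, and by Lemma \ref{lem:dirichlet}
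\[
\int_{J\times\partial Q}\varphi\cdot d\sigma\ge2|\sigma|(J\times(\partial Q\setminus K))\ge|\sigma|(J\times\partial Q).\qedhere
\]
\end{proof}

\subsection{Trace estimates}
For $1<q<\infty$ and $0<\ell\le1$ we have, by \cite[Theorem 1.5.1.10]{Grisvard},
\begin{equation}\label{eq:trace}
\norm[L^q(\partial Q)]{u}\le C\big(\ell^{-1/q}\norm[L^q]{u}+\ell^{1-1/q}\norm[L^q]{\nabla u}\big).
\end{equation}
For $q=2$, optimizing in $\ell$ gives $\norm[L^2(\partial Q)]{u}^2\le C\norm[L^2]{u}\norm[W^{1,2}]{u}$.

\begin{lem}\label{lem:trace}
For $w\in W^{2,p}$ and $0<\ell\le1$,
\[
\norm[L^2(\partial Q)]{w}\le C\big(\ell^{-1/2}\norm[L^2]{w}+\ell^{2-1/p}\norm[W^{2,p}]{w}\big).
\]
\end{lem}

\begin{proof}
Extend $w$ by Stein's operator \cite[Chapter VI]{Stein}, which is bounded on $L^2$ and on $W^{2,p}$. Let $w_\ell$ be its mollification at scale $\ell$ with an even kernel. Then
\[
\norm[L^2]{w_\ell}+\ell\norm[L^2]{\nabla w_\ell}\le C\norm[L^2]{w},\qquad\norm[L^p]{w-w_\ell}+\ell\norm[L^p]{\nabla(w-w_\ell)}\le C\ell^2\norm[W^{2,p}]{w}.
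\]
Apply \eqref{eq:trace} to $w_\ell$ with $q=2$ and to $w-w_\ell$ with $q=p>2$.
\end{proof}

\section{Proof of the main theorem and of its optimality}\label{sec:proof}

\subsection{The H\"older estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was recalled above. Let $(\eta,\sigma)$ be any energy solution.

\emph{Step 1:} Let $s\in\mathcal T\cup\{0\}$ and $t\in\mathcal T$ with $0<\delta\coloneqq t-s\le\delta_0$. Put $J\coloneqq(s,t]$ if $s>0$ and $J\coloneqq[0,t]$ if $s=0$. We insert the function of Proposition \ref{prop:test} into \eqref{eq:momentum} and use \eqref{eq:apriori}, \eqref{eq:G} and \eqref{eq:layer}. This gives
\begin{equation}\label{eq:key}
|\sigma|(J\times\partial Q)\le\rho\langle v(t)-v(s),\varphi\rangle+\int_s^tG\langle\varphi\rangle\,dr\le C\big(\e^{1/2}+\delta\e^{1/p-2}+\delta^{1/2}\e^{-1/2}\big).
\end{equation}
Choose $\e\coloneqq\delta^{2\gamma}$. The first two terms then equal $\delta^\gamma$, and the third equals $\delta^{1/2-\gamma}\le\delta^\gamma$. Since $\mathcal T$ is dense, \eqref{eq:holder} follows for short intervals in $[0,T)$ by approximation from outside. It extends to $t=T$ by our normalization, and to long intervals by subdivision.

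\emph{Step 2:} By \eqref{eq:momentum}, \eqref{eq:G} and \eqref{eq:holder}, the map $v$ is $\gamma$-H\"older continuous from $\mathcal T\cup\{0\}$ into $(W^{2,p}_\Gamma)^*$. It is also bounded in $L^2$, and $W^{2,p}_\Gamma$ is dense in $L^2$. Hence it extends to a map on $[0,T]$ with the stated regularity. For this representative \eqref{eq:momentum} holds at all times by continuity, and \eqref{eq:EI} holds at all times by weak lower semicontinuity.
\end{proof}

We use this representative from now on. The lower bounds rest on the following consequence.

\begin{cor}\label{cor:relative}
Let $\Gamma=\emptyset$ and $V\in W^{2,p}$. Every energy solution satisfies, for all $t$,
\begin{multline}\label{eq:relative}
\frac\rho2\norm[L^2]{v(t)-V}^2+E(\eta(t))-E(\eta_0)+\int_0^t2R(\eta,v)\,ds\\
\le\frac\rho2\norm[L^2]{\eta^*-V}^2+\int_0^t\langle f,v\rangle+G\langle V\rangle\,ds-\int_{[0,t]\times\partial Q}V\cdot d\sigma .
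\end{multline}
\end{cor}

\begin{proof}
Subtract \eqref{eq:momentum} with $\varphi=V$ from \eqref{eq:EI} and add $\frac\rho2\norm[L^2]{V}^2$ to both sides.
\end{proof}

\subsection{Optimality of the modulus}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $j\in\NN$ let $\mathcal A_j$ be the set of $\eta^*\in L^2$ for which there is $\delta\in(0,1/j)$ such that all energy solutions satisfy $I_\sigma(0,\delta)\ge j\omega(\delta)$. By Baire's theorem it suffices to show that the interior of each $\mathcal A_j$ is dense.

Fix $V_0\in C^\infty(\overline Q;\RR^n)$ and $b\in(0,1]$. For $\tau,\e\in(0,1]$ set
\[
V\coloneqq V_0-b\,\e^{-1/2}\theta_\e e_1,\qquad\delta\coloneqq\tau\e^{5/2-1/p}.
\]
We take $\e$ so small that $\delta\le T$. By \eqref{eq:layer},
\[
\norm[L^2]{V-V_0}\le Cb,\qquad\norm[W^{1,2}]{V}\le C\e^{-1},\qquad\norm[W^{2,p}]{V}\le C\e^{1/p-5/2}.
\]
Consider any $\eta^*$ with $\norm[L^2]{\eta^*-V}^2<\tau$ and any corresponding energy solution, and write $m\coloneqq I_\sigma(0,\delta)$. These velocities are bounded in $L^2$, so \eqref{eq:apriori} holds with a single $M$. Below, constants are independent of $\tau$, $\e$, $\eta^*$ and the solution, and $o(1)$ tends to zero as $\e\to0$ uniformly in $\tau$, $\eta^*$ and the solution.

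\emph{Step 1:} We show that a small impulse keeps the velocity close to $V$. For $t\le\delta$ we have $\norm[L^2]{\eta(t)-\eta_0}\le M\delta$ and $\norm[W^{2,p}]{\eta(t)}\le M$. Hence \eqref{E4} and a compactness argument give $E(\eta_0)-E(\eta(t))\le o(1)$. Also $\int_0^t\langle f,v\rangle\,ds\le C\delta^{1/2}$. By \eqref{eq:G} and $p>2$,
\[
\int_0^tG\langle V\rangle\,ds\le C\tau+C\e^{\frac14-\frac1{2p}}=C\tau+o(1).
\]
Finally $|V|\le C\e^{-1/2}$. Thus \eqref{eq:relative} yields
\begin{equation}\label{eq:Dupper}
D^2\coloneqq\sup_{t\le\delta}\norm[L^2]{v(t)-V}^2\le C_1\big(\tau+\e^{-1/2}m\big)+o(1).
\end{equation}

\emph{Step 2:} We show that the wall prevents this. The function $w\coloneqq\eta(\delta)-\eta_0-\delta V$ satisfies $\norm[L^2]{w}\le\delta D$ and $\norm[W^{2,p}]{w}\le C$. On $\Sigma$ we have $\eta(\delta)\cdot e_1\ge0=\eta_0\cdot e_1$. Hence $w_1\ge\frac12b\,\delta\e^{-1/2}$ on $\Sigma$ for small $\e$. We apply Lemma \ref{lem:trace} with $\ell=\tau^{2/3}\e$ and divide by $\delta\e^{-1/2}=\tau\e^{2-1/p}$. The result is
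\begin{equation}\label{eq:Dlower}
b\le C_2\Big(\tau^{-1/3}D+\tau^{\frac{p-2}{3p}}\Big).
\end{equation}

\emph{Step 3:} Put $\kappa\coloneqq(b/2C_2)^2\tau^{2/3}$. Fix $\tau$ so small that $C_2\tau^{(p-2)/3p}\le b/2$ and $C_1\tau\le\kappa/4$. Then \eqref{eq:Dlower} gives $D^2\ge\kappa$. For all small $\e$, \eqref{eq:Dupper} now implies
\[
m\ge\frac{\kappa}{2C_1}\e^{1/2}=\frac{\kappa}{2C_1}\Big(\frac\delta\tau\Big)^\gamma .
\]
Since $\omega(\delta)=o(\delta^\gamma)$, for small $\e$ we have $\delta<1/j$ and $m\ge j\omega(\delta)$. So $V$ is an interior point of $\mathcal A_j$. As $V_0$ and $b$ were arbitrary, the interior of $\mathcal A_j$ is dense.

For the last assertion take $\omega(\delta)=\delta^\gamma/\log(2T/\delta)$ and use \eqref{eq:Lq}, noting that $1-1/q>\gamma$ exactly when $q>\frac{5p-2}{4p-2}$.
\end{proof}

\section{A contact force that is singular in time}\label{sec:singular}

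In this section we prove Theorem \ref{thm:singular}. The body will rest on a pedestal while thinner and thinner layers near its base vibrate faster and faster. Their displacements are tiny, but their inertial forces add up to a Riesz product. We first prescribe the motion, then build an energy that produces it, and finally show that no other motion is possible.

We use the following classical fact \cite[Chapter V, \S7]{Zygmund}. If $N_k$ are positive integers with $N_k\ge4N_{k-1}$ and
\[
r_K(t)\coloneqq\prod_{k=1}^K\Big(1+\frac12\cos(2\pi N_kt)\Big),
\]
then $r_K\,dt$ converges weakly$^*$ on $[0,1]$ to a probability measure $\mu$ that has no atoms and is singular with respect to the Lebesgue measure.

\subsection{The geometry and the motion}
Let $Q$ be a smooth, bounded, convex domain with $(0,2)\times B_2'\subset Q\subset\{x_1>0\}$. In this section $\Sigma\coloneqq\{0\}\times B_2'$, which is a relatively open subset of $\partial Q$. Let $\Omega\coloneqq\{y_1>-H(y')\}$, where $H\ge0$ is smooth, constant outside $B_2'$, and vanishes exactly on $\overline{B_1'}$. Fix $\chi\in C_c^\infty(B'_{1/2})$ with $\chi\ge0$ and $\int\chi=1$.

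Put $\lambda(t)\coloneqq1-t/4$ and $F_t\coloneqq\diag(\lambda(t),1,\dots,1)$. Korn's inequality for $F_t^Tb$ and a perturbation argument give $\kappa\in(0,1/8)$ and $c>0$ such that, for $t\in[0,1]$,
\begin{equation}\label{eq:korn}
2R(\eta,b)\ge c\norm[L^2]{\nabla b}^2-C\norm[L^2]{b}^2\qquad\text{whenever }|\nabla\eta-F_t|\le2\kappa\text{ in }Q .
\end{equation}
In this section, constants $c$ and $C$ do not depend on the indices $k$ and $K$.

We now choose thicknesses $\e_k$, profiles $\psi_k$ and frequencies $N_k$ recursively. We write $A_k\coloneqq4^kN_k$, $m_0\coloneqq r_0\coloneqq1$ and $m_k\coloneqq r_k-r_{k-1}$. Start with $\e_0=N_0=1$. Once $N_{k-1}$ is known, set
\[
\e_k\coloneqq\kappa\,16^{-k}\exp(-A_{k-1}^3).
\]
For each $k\ge0$ choose $\psi_k\in C_c^\infty((\e_k/2,\e_k))$ with $\psi_k\ge0$ and $\rho\int\psi_k=1$, and let $\Xi_k(x_1)\coloneqq\rho\int_{x_1}^\infty\psi_k$.

It remains to choose $N_k\ge4N_{k-1}$ for $k\geq 1$. The function $m_k=\frac12r_{k-1}\cos(2\pi N_kt)$ is a trigonometric polynomial. Its frequencies are at least $2N_k/3$ in modulus, and the moduli of its coefficients sum to at most $2^k$. So there is a periodic function $y_k$ with $y_k''=m_k$ and $|y_k|+|y_k'|\le2^k/N_k$. We take $N_k$ so large that
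\begin{equation}\label{eq:uk}
u_k(t,x)\coloneqq y_k(t)\psi_k(x_1)\chi(x')\quad\text{satisfies}\quad|\partial_t^i\nabla^ju_k|\le\e_k\quad\text{for }i\le1,\ j\le k+3 .
\end{equation}
For later use we note that $\sum_{k\ge1}\e_k\le\kappa$, that $|m_k|\le2^k$, and that
\begin{equation}\label{eq:AK}
|r_K'|\le CA_Kr_K,\qquad\sum_{k\le K}\norm[C^1]{m_k}\le CA_K,\qquad e_K\coloneqq\sum_{k>K}2^k\e_k^{1/2}\le\exp(-A_K^3/2).
\end{equation}
(Below, $e_1$ is always the first basis vector, and $K\ge2$.)

The motion and its truncations are
\[
\bar\eta(t,x)\coloneqq F_tx+\sum_{k\ge1}u_k(t,x)e_1,\qquad z_K(t,x)\coloneqq F_tx+\sum_{k=1}^Ku_k(t,x)e_1 .
\]
By \eqref{eq:uk}, $\bar\eta\in C^1([0,1];C^\infty(\overline Q))$, and $\bar\eta-z_K$ has norm at most $Ce_K$ in $C^1([0,1];C^4(\overline Q))$. Each $z_K$ is smooth and coincides with $F_tx$ near $\partial Q$.

For $t\in[0,1]$ we have $|\nabla\bar\eta-F_t|\le\kappa$. Since $Q$ is convex, $\bar\eta(t)$ is therefore injective on $\overline Q$. Moreover $\bar\eta_1\ge\frac58x_1$, with $\bar\eta(t,x)=x$ on $\Sigma$. Thus $\bar\eta(t)\in\E$, and $\bar\eta(t,x)\in\partial\Omega$ exactly for $x\in\{0\}\times\overline{B_1'}$. We set $\eta_0\coloneqq\bar\eta(0)$ and $\eta^*\coloneqq\partial_t\bar\eta(0)$.

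\subsection{The energy}
Let $h\colon(0,\infty)\to[0,\infty)$ be smooth, with $h(J)=J^{-a}$ near zero for some $a>pn/(p-n)$, and $h=0$ on $[1/8,\infty)$. Put $h\coloneqq\infty$ on $(-\infty,0]$ and
\[
W(F)\coloneqq|F^TF-I|^2+h(\det F),\qquad\Psi(A)\coloneqq(1+|A|^2)^{p/2}.
\]
The viscous stress of \eqref{eq:modelR} is $\mathsf V(F,L)\coloneqq4F(L^TF+F^TL)$, in the sense that $D_2R(\eta,b)\langle\varphi\rangle=\langle\mathsf V(\nabla\eta,\nabla b),\nabla\varphi\rangle$. A direct computation gives, for $t\in[0,1]$,
\begin{equation}\label{eq:beta}
DW(F_t)+\mathsf V(F_t,\partial_tF_t)=\beta(t)\,e_1\otimes e_1,\qquad\beta\coloneqq4\lambda(\lambda^2-1)+8\lambda^2\lambda' .
\end{equation}
The stress that the fibres have to supply is
\[
S(t,x)\coloneqq-\beta(t)-\chi(x')\sum_{k\ge0}m_k(t)\Xi_k(x_1).
\]
We write $S_K$ for the same expression with the sum restricted to $k\le K$.

To express $S$ as a function of the strain, we use the slow compression $\lambda$ as a clock. We have $\partial_1\bar\eta=\vartheta e_1$, where $\vartheta\coloneqq\lambda+\sum_{k\ge1}\partial_1u_k$ is defined for all $t\in\RR$ and satisfies $|\vartheta-\lambda|\le1/8$ and $\partial_t\vartheta\le-1/8$. Hence $\vartheta(\cdot,x)$ has an inverse $\tau(x,\cdot)$ with $|\partial_s\tau|\le8$, and $|\tau(x,s)|\le5$ for $s\in(1/4,2)$. All the sums are locally finite in $Q$, so $\tau$ and $S$ are smooth there. Choose $\zeta\in C_c^\infty((1/4,2))$ with $\zeta=1$ on $[1/2,3/2]$, and define
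\[
\Phi(x,s)\coloneqq\int_0^s\zeta(s')\,S(\tau(x,s'),x)\,ds',\qquad\mathsf T(x,F)\coloneqq\partial_s\Phi(x,|Fe_1|)\,\frac{Fe_1}{|Fe_1|}\otimes e_1 .
\]
Thus $\mathsf T$ is the derivative of $\Phi(x,|Fe_1|)$ with respect to $F$. Let $\mathsf T_K$ be defined in the same way, with $S_K$ in place of $S$ and with the same $\tau$. For $t\in[0,1]$ we have $\vartheta\in[5/8,9/8]$, and therefore
\begin{equation}\label{eq:Talong}
\mathsf T(x,\nabla\bar\eta)=S\,e_1\otimes e_1,\qquad\mathsf T_K(x,\nabla\bar\eta)=S_K\,e_1\otimes e_1 .
\end{equation}
Since $0\le\Xi_k\le\mathbf 1_{\{x_1<\e_k\}}$, we have $|\partial_s\Phi|\le C\sum_{k\ge0}2^k\mathbf 1_{\{x_1<\e_k\}}+C$, and this bound lies in $L^q(Q)$ for all $q<\infty$. In the same way, \eqref{eq:AK} gives
\begin{equation}\label{eq:Tsplit}
|\mathsf T_K(x,F)-\mathsf T_K(x,F')|\le CA_K|F-F'|,\qquad\Big\|\sup_F|\mathsf T-\mathsf T_K|(\cdot,F)\Big\|_{L^2}\le Ce_K .
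\end{equation}

\begin{lem}
The energy \eqref{eq:fibreE} is frame-indifferent and satisfies \eqref{E1}--\eqref{E6}.
\end{lem}

\begin{proof}
Frame indifference is clear. The $\Phi$-term is a bounded functional, which gives \eqref{E1} and \eqref{E3}. On sublevel sets, $\nabla\eta$ is bounded in $C^{0,1-n/p}$ and $\int_Qh(\det\nabla\eta)\,dx$ is bounded. Since $a>pn/(p-n)$, the argument of Healey and Kr\"omer \cite{HK} gives \eqref{E2}. Indeed, if the Jacobian takes a small value $j>0$, it is at most $Cj$ on a ball of radius $j^{p/(p-n)}$, and so the last integral is at least $c\,j^{pn/(p-n)-a}$.

Weak convergence in $W^{2,p}$ implies uniform convergence of gradients. By dominated convergence, the terms $W$ and $\Phi$ are thus weakly continuous at points of finite energy, and so are their stresses as elements of $L^1(Q)$. The function $\Psi$ is convex, has $p$-growth, and satisfies $(D\Psi(A)-D\Psi(B)):(A-B)\ge c|A-B|^p$. These facts and Fatou's lemma give \eqref{E4} and \eqref{E5}. In \eqref{E6}, the lower order terms and the terms containing derivatives of $\psi$ tend to zero. The remaining term is at least $c\int_Q\psi|\nabla^2(\eta_k-\eta)|^p\,dx$, and $\psi=1$ is allowed.
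\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
We write $z$ for $z_K$.

\emph{Step 1:} We find the equation satisfied by $z$. Put
\begin{align*}
P_K&\coloneqq DW(\nabla z)+\mathsf V(\nabla z,\nabla\partial_tz)+S_K\,e_1\otimes e_1,\qquad Z_K\coloneqq\Div\Div D\Psi(\nabla^2z),\\
f_K&\coloneqq Z_K-\Div\big(DW(\nabla z)+\mathsf V(\nabla z,\nabla\partial_tz)\big)-\rho\,\psi_0\chi\,e_1 .
\end{align*}
Define $f$ in the same way as $f_K$, with $\bar\eta$ in place of $z$. Then $f$ is continuous and $|f-f_K|\le Ce_K$.

Near $\partial Q$ we have $D\Psi(\nabla^2z)=0$ and, by \eqref{eq:beta}, $DW(\nabla z)+\mathsf V(\nabla z,\nabla\partial_tz)-\beta e_1\otimes e_1=0$. These terms can thus be integrated by parts without boundary contributions. In particular $\langle D\Psi(\nabla^2z),\nabla^2\varphi\rangle=\langle Z_K,\varphi\rangle$ for $\varphi\in W^{2,p}$. Furthermore,
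\[
-\int_Q\chi\,\Xi_k\,\partial_1\varphi_1\,dx=\int_\Sigma\chi\varphi_1\,dx'-\rho\int_Q\chi\psi_k\varphi_1\,dx,\qquad\partial_{tt}z=\sum_{k=1}^Km_k\psi_k\chi\,e_1 .
\]
Since $\sum_{k=0}^Km_k=r_K$, it follows that for all $t\in[0,1]$ and $\varphi\in W^{1,2}$
\begin{equation}\label{eq:zeq}
\langle\rho\,\partial_{tt}z+Z_K,\varphi\rangle+\langle P_K,\nabla\varphi\rangle=\langle f_K,\varphi\rangle+r_K(t)\int_\Sigma\chi\varphi_1\,dx' .
\end{equation}

\emph{Step 2:} We show that $\bar\eta$ is an energy solution. Insert a test function from Definition \ref{def:sol} into \eqref{eq:zeq}, integrate by parts in time, and let $K\to\infty$. Recall that $z\to\bar\eta$ in $C^1([0,1];C^4)$, that $S_K\to S$ in $L^\infty((0,1);L^2)$, and that $r_K\,dt$ converges weakly$^*$ to $\mu$. By \eqref{eq:Talong} we obtain \eqref{eq:weak} for $\bar\eta$, with
\[
d\bar\sigma=e_1\,\chi(x')\,dx'\,d\mu(t)\qquad\text{on }[0,1]\times\Sigma .
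\]
This measure is supported where the body touches $\partial\Omega$, and it points along the interior normal. It is therefore a contact force, and its marginal in time is $\mu$. (By its sign, $\bar\eta$ also satisfies the variational inequality of \cite{CGK1}.)

Next take $\varphi=\partial_tz$ in \eqref{eq:zeq}. This function vanishes on $\Sigma$. We integrate in time, let $K\to\infty$, and use $S\,\partial_t\vartheta=\partial_t[\Phi(x,\vartheta)]$. This gives \eqref{eq:EI} with equality.

\emph{Step 3:} We prepare the proof of uniqueness. Let $(\eta,\sigma)$ be any energy solution with the same data, and let $t_1$ be the largest time such that $\eta=\bar\eta$ on $[0,t_1]$. Assume that $t_1<1$. Both maps are continuous in time with values in $C^1(\overline Q)$. Hence there is $t_2\in(t_1,1]$ such that the following hold for $t\in[0,t_2]$:
\begin{itemize}
\item $|\nabla\eta(t)-F_t|\le2\kappa$, so that \eqref{eq:korn} applies and $\eta(t)$ is injective on $\overline Q$;
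\item $\eta(t)$ maps the compact set $\partial Q\setminus\Sigma$ into $\Omega$;
\item $\eta(t)$ maps $\{0\}\times B'_{1/2}$ into $\RR\times B_1'$.
\end{itemize}
By the first two properties, $\sigma$ is concentrated on $\Sigma$ up to time $t_2$. By the third, the gap $\Delta(t)\coloneqq\int_\Sigma\chi\,\eta_1(t)\,dx'$ is non-negative. We will show that $\eta=\bar\eta$ on $[0,t_2]$, which contradicts the choice of $t_1$.

\emph{Step 4:} We derive a relative energy inequality on $[0,t_2]$. Set $v\coloneqq\partial_t\eta$, $w\coloneqq\eta-z$, and
\[
P\coloneqq DW(\nabla\eta)+\mathsf V(\nabla\eta,\nabla v)+\mathsf T(x,\nabla\eta).
\]
Since $\nabla\eta\in W^{1,2}((0,1);L^2)$ and $DW(\nabla\eta)+\mathsf T(x,\nabla\eta)$ is dominated by a function in $L^2(Q)$, the chain rule applies to the first order part of $E$. So \eqref{eq:EI} reads
\[
\Big[\frac\rho2\norm[L^2]{v}^2+\int_Q\Psi(\nabla^2\eta)\,dx\Big]_0^t\le\int_0^t\langle f,v\rangle-\langle P,\nabla v\rangle\,ds .
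\]
As $\partial_tz=0$ on $\Sigma$, the identity \eqref{eq:momentum} with $\varphi=\partial_tz$ contains no contact term:
\[
-\big[\rho\langle v,\partial_tz\rangle\big]_0^t=\int_0^t-\rho\langle v,\partial_{tt}z\rangle+\langle D\Psi(\nabla^2\eta),\nabla^2\partial_tz\rangle+\langle P,\nabla\partial_tz\rangle-\langle f,\partial_tz\rangle\,ds .
\]
Since $z$ is smooth and $\langle D\Psi(\nabla^2z),\nabla^2w\rangle=\langle Z_K,w\rangle$, we also have
\begin{multline*}
\Big[\frac\rho2\norm[L^2]{\partial_tz}^2-\int_Q\Psi(\nabla^2z)\,dx-\langle D\Psi(\nabla^2z),\nabla^2w\rangle\Big]_0^t\\
=\int_0^t\rho\langle\partial_{tt}z,\partial_tz\rangle-\langle D\Psi(\nabla^2z)+D^2\Psi(\nabla^2z)\nabla^2w,\nabla^2\partial_tz\rangle-\langle Z_K,\partial_tw\rangle\,ds .
\end{multline*}
Introduce the Taylor remainders
\begin{align*}
\Psi(A|B)&\coloneqq\Psi(A)-\Psi(B)-D\Psi(B):(A-B),\\
\Theta(A|B)&\coloneqq D\Psi(A)-D\Psi(B)-D^2\Psi(B)(A-B),
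\end{align*}
and the relative energy
\[
\mathcal F\coloneqq\frac\rho2\norm[L^2]{\partial_tw}^2+\int_Q\Psi(\nabla^2\eta|\nabla^2z)\,dx+r_K\Delta+\frac12\norm[W^{1,2}]{w}^2 .
\]
All four terms of $\mathcal F$ are non-negative. We add the three relations above and eliminate $\langle\rho\,\partial_{tt}z+Z_K,\partial_tw\rangle$ by means of \eqref{eq:zeq}. The boundary term of \eqref{eq:zeq} with $\varphi=\partial_tw$ is $r_K\Delta'$, and we integrate it by parts in time. We arrive at
\begin{multline}\label{eq:F}
[\mathcal F]_0^t\le\int_0^t\langle f-f_K,\partial_tw\rangle-\langle P-P_K,\nabla\partial_tw\rangle+\langle\Theta(\nabla^2\eta|\nabla^2z),\nabla^2\partial_tz\rangle\\
+r_K'\Delta+\norm[W^{1,2}]{w}\norm[W^{1,2}]{\partial_tw}\,ds .
\end{multline}

\emph{Step 5:} We estimate the right-hand side of \eqref{eq:F}. For $|B|\le1$ we have $|\Theta(A|B)|\le C\Psi(A|B)$. For bounded $A$ this holds because $D^2\Psi\ge pI$, and for large $A$ because the two sides grow like $|A|^{p-1}$ and $|A|^p$. Since $|\nabla^2z|,|\nabla^2\partial_tz|\le1$, the term containing $\Theta$ is at most $C\mathcal F$. By \eqref{eq:AK}, $r_K'\Delta\le CA_K\mathcal F$.

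Using \eqref{eq:Talong}, we write $P-P_K=\mathsf V(\nabla\eta,\nabla\partial_tw)+X$, where
\begin{multline*}
X=DW(\nabla\eta)-DW(\nabla z)+\mathsf V(\nabla\eta,\nabla\partial_tz)-\mathsf V(\nabla z,\nabla\partial_tz)\\
+\mathsf T_K(x,\nabla\eta)-\mathsf T_K(x,\nabla\bar\eta)+(\mathsf T-\mathsf T_K)(x,\nabla\eta).
\end{multline*}
Both $\nabla\eta$ and $\nabla z$ lie within $2\kappa$ of $F_t$, where $W$ is smooth. Hence \eqref{eq:Tsplit} gives $\norm[L^2]{X}\le CA_K(\norm[L^2]{\nabla w}+e_K)$. By \eqref{eq:korn},
\[
\langle\mathsf V(\nabla\eta,\nabla\partial_tw),\nabla\partial_tw\rangle=2R(\eta,\partial_tw)\ge c\norm[L^2]{\nabla\partial_tw}^2-C\mathcal F .
\]
With Young's inequality this absorbs all other occurrences of $\nabla\partial_tw$ in \eqref{eq:F}. Finally $\mathcal F(0)\le Ce_K^2$, since $\Delta(0)=0$. Altogether,
\[
\mathcal F(t)\le CA_K^2e_K^2+CA_K^2\int_0^t\mathcal F\,ds .
\]
Gronwall's lemma and \eqref{eq:AK} yield
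\[
\frac12\sup_{t\le t_2}\norm[W^{1,2}]{\eta(t)-z_K(t)}^2\le CA_K^2\exp(CA_K^2-A_K^3)\to0\qquad\text{as }K\to\infty .
\]
So $\eta=\bar\eta$ on $[0,t_2]$, which is the desired contradiction. Hence $\eta=\bar\eta$ on $[0,1]$, and \eqref{eq:weak} then forces $\sigma=\bar\sigma$.
\end{proof}

\section{Physical considerations}\label{sec:physics}

The reasoning behind the conjecture in \cite[Remark 5.3]{CGK1} is that a singularity of the force should be confined to the instant of impact, where the absence of concentrations rules it out. A flat impact shows what else can happen. The face is stopped at once, and the stopped region then grows like $(t-t_0)^{1/2}$. This produces no atom at $t_0$, but it is just enough to destroy square integrability.

\subsection{The impact of a flat face}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Put $w\coloneqq v-\eta^*$. By translation invariance, $G\langle\eta^*\rangle=0$, $R(\eta,v)=R(\eta,w)$ and $D_2R(\eta,v)=D_2R(\eta,w)$. So \eqref{eq:relative} with $V=\eta^*$ becomes
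\begin{equation}\label{eq:comoving}
\frac\rho2\norm[L^2]{w(t)}^2+\big(E(\eta(t))-E(\eta_0)\big)+\int_0^t2R(\eta,w)\,ds\le U\,e_1\cdot\sigma([0,t]\times\partial Q).
\end{equation}
All three terms on the left are non-negative.

\emph{Step 1:} Until the body first touches the wall, the right-hand side of \eqref{eq:comoving} vanishes by the action-reaction principle. Hence $\eta(t)=\eta_0+t\eta^*$ during this period, and the first contact occurs at $t_0$. By Theorem \ref{thm:main} we have $\sigma([0,t_0]\times\partial Q)=0$ and $w(t_0)=0$.

Let $J\coloneqq[t_0,t_0+\delta]$ and $m\coloneqq I_\sigma(t_0,t_0+\delta)$. From \eqref{eq:comoving} and \eqref{R3} we obtain
\begin{equation}\label{eq:mbound}
\sup_{t\in J}\Big(\norm[L^2]{w(t)}^2+E(\eta(t))-E(\eta_0)\Big)+\int_J\norm[W^{1,2}]{w}^2\,dt\le Cm .
\end{equation}

\emph{Step 2:} On $\Sigma$ we have $\eta_1(t_0)=0\le\eta_1(t_0+\delta)$, and therefore $\int_Jw_1\,dt\ge U\delta$. By the trace inequality, H\"older's inequality and \eqref{eq:mbound},
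\[
U\delta\,\HH^{n-1}(\Sigma)^{1/2}\le\int_J\norm[L^2(\partial Q)]{w}\,dt\le C\int_J\norm[L^2]{w}^{1/2}\norm[W^{1,2}]{w}^{1/2}\,dt\le C\delta^{3/4}m^{1/2}.
\]
This is \eqref{eq:flat}. If $\sigma$ were square integrable in time, \eqref{eq:Lq} would give $m=o(\delta^{1/2})$ instead.

\emph{Step 3:} Now let $E$ be given by \eqref{eq:modelE}. Its first order density tends to infinity as $|F|\to\infty$ or $\det F\to0$, so it attains its minimum. Affine maps with a minimizing gradient show that $\min E$ equals $\mathcal L^n(Q)$ times this minimum. Hence \eqref{eq:mbound} gives $\norm[L^p]{\nabla^2\eta(t)}^p\le Cm$ on $J$, and by \eqref{eq:apriori}
\[
|DE(\eta(t))\langle\varphi\rangle|\le C\norm[W^{1,1}]{\varphi}+Cm^{1-1/p}\norm[W^{2,p}]{\varphi}.
\]
For $\delta\le\delta_0$ we use the first inequality of \eqref{eq:key} on $J$, with $\e=\delta^{1/2}$. Together with \eqref{eq:layer} and \eqref{eq:mbound} it yields
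\[
m\le C\big(\delta^{1/4}m^{1/2}+\delta+\delta^{\frac1{2p}}m^{1-\frac1p}\big).
\]
Young's inequality gives $m\le C\delta^{1/2}$. For $\delta>\delta_0$ this bound follows from \eqref{eq:holder}.
\end{proof}

\begin{example}[A counterexample for the model material]
Take the pair \eqref{eq:modelE}--\eqref{eq:modelR} and a smooth convex body $Q$ whose boundary contains a flat piece. Let $F_0$ minimize the first order density in \eqref{eq:modelE}. By frame indifference we may rotate $F_0$ so that the flat piece of $F_0Q$ faces the wall $\{y_1=0\}$. Let $\eta_0(x)=F_0x+le_1$ with $l$ large, $\eta^*=-e_1$ and $f=0$, and let $T>t_0$. The domains and the data are smooth, and there is no contact initially. By Theorem \ref{thm:flat}, every energy solution satisfies
\[
c\,\delta^{1/2}\le|\sigma|([t_0,t_0+\delta]\times\partial Q)\le C\delta^{1/2}.
\]
This applies in particular to the solutions constructed in \cite{CGK1,CGK2}, whose contact force is therefore not square integrable in time.
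\end{example}

\end{document}
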